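\documentclass[english,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\allowdisplaybreaks

\begin{document}

\title{A Short Proof That One-Shot Variable-Length Secret Keys Approach Mutual Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alice and Bob observe correlated random variables $X$ and $Y$, and talk over a public channel in order to agree on a secret key whose length may be random. Conditioned on any length, the key must be within total variation distance $\epsilon$ of an ideal key. Li and Anantharam bounded the optimal expected length from both sides in terms of $\epsilon$ and the mutual information $I=I(X;Y)$. This paper gives a short, self-contained proof of their theorem. The proof also improves their lower bound from $I-3\log(I+1)-2\log(1/\epsilon)-15$ to $I-\log(I+1)-\log(1/\epsilon)-7$. The simplification comes from letting Bob, the decoder, extract an exactly uniform key from his own estimate. His message cannot change his posterior probability of error, so the scheme needs no error detection, and its analysis never conditions on correct decoding.
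\end{abstract}

\section{Introduction}

Secret key agreement from correlated sources goes back to Maurer~\cite{maurer} and to Ahlswede and Csisz\'ar~\cite{ac}. They showed that if Alice and Bob observe many independent copies of $X$ and $Y$, and the eavesdropper Eve sees only their public discussion, then the best key rate is $I=I(X;Y)$. One-shot bounds for keys of fixed length were obtained in~\cite{htw,tw}. These bounds depend on the tails of the information density, and not only on its mean.

Li and Anantharam~\cite{la} showed that the mean is enough when the key length can adapt to the observations. Their main theorem states that the optimal expected length $L_{\epsilon}^{*}(X;Y)$ satisfies
\begin{equation}
I-3\log(I+1)-2\log\frac{1}{\epsilon}-15\;\le\;L_{\epsilon}^{*}(X;Y)\;\le\;\frac{I+\log3+1}{1-\epsilon},\label{eq:la}
\end{equation}
and is infinite when $I$ is. Their proof of the lower bound has two stages. The first produces tentative keys that have large entropy conditioned on the event that they agree. Controlling this conditioning takes an auxiliary error event, a monotonicity property of the decoder, and a rearrangement argument. The second stage slices the tentative keys by probability, splits the slices into sets of dyadic size, and detects errors with a random partition. Zhou and Li~\cite{zl} later gave a simpler second stage for a less stringent notion of uniformity, but for general sources they invoke the first stage of~\cite{la}. We know of no other proof of~\eqref{eq:la}.

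In this paper, we prove a sharper form of~\eqref{eq:la} without any of these steps. Alice hides $X$ at a uniformly random address $M$ in a public table, and discloses the bits of $M$ until Bob is confident of an estimate $\hat{M}$. Bob then announces a list in which the position of $\hat{M}$ is exactly uniform, and this position is the key. Two observations keep the analysis short. First, Bob's confidence is conditional on everything he knows, so it survives any further message that he sends. Second, it gives a pointwise comparison between the distributions of $\hat{M}$ and $M$, so decoding errors cost at most one bit of min-entropy, however long the key is.

The individual tools are known. Hiding $X$ among independent samples, halving the candidates until the posterior concentrates, and bounding the stopping time by Markov's inequality all come from~\cite{la}. Tables with a planted sample are also used for one-way key distillation (e.g.~\cite{wilde}). Bob's list comes from the decomposition of a source into flat sources, due to Chor and Goldreich~\cite{cg}, in the form given by systematic sampling~\cite{madow} (see also~\cite[Ch.~6]{vadhan}). Side information that makes a variable conditionally dyadic or uniform is studied in~\cite{zl,layered}. In~\cite{zl} it is also sent by Bob, but after a hash check, and for the distribution conditioned on agreement. Our contribution is to apply the flat decomposition to the distribution of Bob's estimate itself, and the min-entropy analysis that this allows. Our proof of the upper bound is a shortened version of the one in~\cite{la}.

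Section~\ref{sec:formulation} recalls the model. Section~\ref{sec:main} states and proves the theorem.

\subsection*{Notation}

Logarithms are binary. We write $[a:b]$ for the set of integers from $a$ to $b$, $u^{t}$ for the first $t$ entries of a sequence $u$, $p_{X}$ for a probability mass function, and $d_{\mathrm{TV}}(p,q)=1-\sum_{z}\min\{p(z),q(z)\}$ for total variation distance. The uniform distribution on the pairs $(a,a)$ with $a\in[1:2^{l}]$ is denoted by $\mathrm{U}_{2}[1:2^{l}]$. As in~\cite{layered}, conditional min-entropy is averaged outside the logarithm:
\[
H_{\infty}(M|V):=\sum_{v}p_{V}(v)\Bigl(-\log\max_{u}p_{M|V}(u|v)\Bigr).
\]

\section{Problem Formulation\label{sec:formulation}}

We use the model of~\cite{la}. Alice holds $X$ and Bob holds $Y$, where the two alphabets are arbitrary measurable spaces, and each party may use private randomness.\footnote{In~\cite{la}, a message is described as a stochastic function of the sender's observation and the earlier messages. Letting a party remember its private randomness adds no power. Given that party's observation and the messages so far, this randomness is independent of everything the other party holds, so it could be redrawn before each step.} They take turns sending finite-valued messages $W_{1},W_{2},\ldots$, and stop by agreement at a random time $N<\infty$. Eve sees the transcript $W:=W^{N}$. The key length $L$ is a nonnegative integer that is determined by $(X,W)$ and also by $(Y,W)$. Alice and Bob output keys $A$ and $B$, both in $[1:2^{L}]$. We require
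\begin{equation}
d_{\mathrm{TV}}\bigl(p_{A,B,W|L=l}\,,\;\mathrm{U}_{2}[1:2^{l}]\times p_{W|L=l}\bigr)\le\epsilon\qquad\text{whenever }\mathbb{P}\{L=l\}>0.\label{eq:tv}
\end{equation}
The supremum of $\mathbb{E}[L]$ over the schemes that satisfy~\eqref{eq:tv} is denoted by $L_{\epsilon}^{*}(X;Y)$.

We may assume that $L$ is a function $l(W)$ of the transcript. Indeed, Alice can announce $L$ at the end (in unary, to keep the messages finite-valued), and this does not change the distance in~\eqref{eq:tv}. Setting
\[
d(w):=d_{\mathrm{TV}}\bigl(p_{A,B|W=w}\,,\;\mathrm{U}_{2}[1:2^{l(w)}]\bigr),
\]
we can then write~\eqref{eq:tv} as
\begin{equation}
\mathbb{E}[d(W)\,|\,L]\le\epsilon\qquad\text{almost surely.}\label{eq:tv2}
\end{equation}

\section{Main Results\label{sec:main}}

The following theorem implies~\eqref{eq:la} term by term.

\begin{thm}
\label{thm:main}Let $X,Y$ be arbitrary, let $0<\epsilon<1$, and write $I=I(X;Y)$. If $I<\infty$, then
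\[
I-\log(I+1)-\log\frac{1}{\epsilon}-7\;\le\;L_{\epsilon}^{*}(X;Y)\;\le\;\frac{I+2}{1-\epsilon}.
\]
If $I=\infty$, then $L_{\epsilon}^{*}(X;Y)=\infty$.
\end{thm}

For instance, with $I=500$ and $\epsilon=1/500$, the guaranteed expected length rises from $440$ bits in~\cite{la} to $475$ bits. Our schemes also meet a stronger requirement than~\eqref{eq:tv}: conditioned on any transcript, $B$ is exactly uniform and $A$ differs from it with probability at most $\epsilon$.

The lower bound passes through the following notion.

\begin{defn}
[Reconciliation] An \emph{$\epsilon$-reconciliation} consists of a public discussion with a finite-valued transcript $V$, a finite-valued random variable $M$ known to Alice, and an estimate $\hat{M}$ that is a function of $(Y,V)$, such that
\begin{equation}
\mathbb{P}\{M=\hat{M}\,|\,Y,V\}\ge\frac{1}{1+\epsilon}\qquad\text{almost surely.}\label{eq:conf}
\end{equation}
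\end{defn}

We first show that one more message from Bob turns a reconciliation into a key.

\begin{lem}
\label{lem:key}For $0<\epsilon<1$, every $\epsilon$-reconciliation satisfies $L_{\epsilon}^{*}(X;Y)\ge H_{\infty}(M|V)-2$.
\end{lem}

\begin{IEEEproof}
Condition throughout on $V=v$, and let $q(u):=p_{\hat{M}|V}(u|v)$. The event $\{\hat{M}=u\}$ is determined by $(Y,V)$, so~\eqref{eq:conf} gives $p_{M|V}(u|v)\ge q(u)/2$ for every $u$. Take the key length to be
\begin{equation}
l:=\Bigl\lfloor-\log\max_{u}q(u)\Bigr\rfloor\;\ge\;-\log\max_{u}p_{M|V}(u|v)-2.\label{eq:length}
\end{equation}

Partition $[0,2^{l})$ into half-open intervals $J_{u}$ of lengths $2^{l}q(u)\le1$, in a fixed order. Bob draws $Z$ uniformly from $J_{\hat{M}}$, so that $Z$ is uniform on $[0,2^{l})$. Its fractional part $F$ is then independent of $B:=\lfloor Z\rfloor+1$, which is uniform on $[1:2^{l}]$. Bob keeps $B$ as his key, and announces the list $S$ of the labels $u$ of the intervals that contain
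\[
F,\;F+1,\;\ldots,\;F+2^{l}-1,
\]
in this order. The list is finite-valued. Its entries are distinct because no interval is longer than $1$, and its $B$-th entry is $\hat{M}$. Alice takes $A$ to be the position of $M$ in $S$, or $1$ if $M$ is absent. Thus $A=B$ whenever $M=\hat{M}$.

The full transcript is $W=(V,S)$. Since $S$ is a function of $F$, the key $B$ is uniform given $W=w$, that is, $(B,B)$ has distribution $\mathrm{U}_{2}[1:2^{l}]$. Since $S$ is generated from $(Y,V)$ and fresh randomness, \eqref{eq:conf} remains true when we also condition on $S$. Hence for every $w$,
\[
d(w)\le\mathbb{P}\{A\neq B\,|\,W=w\}\le\mathbb{P}\{M\neq\hat{M}\,|\,W=w\}\le\frac{\epsilon}{1+\epsilon}\le\epsilon.
\]
So~\eqref{eq:tv2} holds, and averaging~\eqref{eq:length} over $v$ gives the bound on $\mathbb{E}[L]$.
\end{IEEEproof}

\medskip
Next we construct a reconciliation with min-entropy close to $I$.

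\begin{lem}
\label{lem:rec}For finite-valued $X,Y$ and $0<\epsilon<1$, there is an $\epsilon$-reconciliation with
\[
H_{\infty}(M|V)\ge I-\log(I+1)-\log\frac{1}{\epsilon}-5.
\]
\end{lem}

\begin{IEEEproof}
Discard the symbols of probability zero, and let $\rho(x,y):=p_{X,Y}(x,y)/(p_{X}(x)p_{Y}(y))$. Then $\mathbb{E}[\log\rho(X,Y)]=I$, and $\sum_{x}p_{X}(x)\rho(x,y)=1$ for each $y$. Fix an integer $m\ge1$ with $2^{m}\ge\max_{x,y}\rho(x,y)$.

\emph{The scheme.} Alice draws $M$ uniformly from $\{0,1\}^{m}$. She forms a table $C=(C_{u})_{u\in\{0,1\}^{m}}$ by setting $C_{M}=X$ and filling the other entries with independent samples from $p_{X}$. With $p_{C}(c)=\prod_{u}p_{X}(c_{u})$, we have
\begin{equation}
\mathbb{P}\{M=u,\,C=c,\,Y=y\}=2^{-m}\,p_{C}(c)\,p_{Y}(y)\,\rho(c_{u},y).\label{eq:joint}
\end{equation}
In particular, $M$ is independent of $C$. Alice announces $C$, and then the bits of $M$ one at a time. At each time $t=0,1,\ldots$, Bob computes the posterior distribution of $M$ given $(Y,C,M^{t})$. By~\eqref{eq:joint}, it is proportional to $\rho(C_{u},Y)$ on the strings $u$ that begin with $M^{t}$. If some string has posterior probability at least $1/(1+\epsilon)$, he calls it $\hat{M}$ and says ``stop''. Otherwise he says ``continue''.

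Bob stops at some time $T\le m$, and the transcript is equivalent to $V=(C,M^{T})$. The event $\{T=t\}$ is determined by $(Y,C,M^{t})$. On this event, the distribution of $M$ given $(Y,V)$ is therefore the posterior that Bob computed at time $t$, which proves~\eqref{eq:conf}. Let $R:=m-T$ be the number of undisclosed bits.

\emph{The min-entropy.} For $v=(c,s)$ and any $u$,
\[
p_{M|V}(u|v)\le\frac{\mathbb{P}\{M=u,\,C=c\}}{\mathbb{P}\{M^{T}=s,\,C=c\}}=\frac{2^{-m}}{\mathbb{P}\{M^{T}=s\,|\,C=c\}}.
\]
Take logarithms and average over $v$. Since $M^{T}$ is a binary string of length $T$, its entropy is at most $H(T)+\mathbb{E}[T]$, and so
\begin{equation}
H_{\infty}(M|V)\ge m-H(M^{T}|C)\ge\mathbb{E}[R]-H(R)\ge\mathbb{E}[R]-\log(\mathbb{E}[R]+1)-2.\label{eq:minent}
\end{equation}
The last step holds because the entropy of a nonnegative integer random variable with mean $\nu$ is at most that of the geometric distribution, $\log(\nu+1)+\nu\log(1+1/\nu)\le\log(\nu+1)+\log e$.

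\emph{The undisclosed bits.} Condition on $(X,Y,M)=(x,y,u)$, and let $\gamma:=\epsilon\rho(x,y)$ and $k:=\lfloor\log\gamma\rfloor\le m$. For $r\in[1:m]$, there are $2^{r}-1$ other strings $u'$ with the same first $m-r$ bits as $u$, and each of their weights $\rho(C_{u'},y)$ has mean $1$. If these weights sum to at most $\gamma$, then $u$ has posterior probability at least $1/(1+\epsilon)$ given the first $m-r$ bits, so $R\ge r$. Markov's inequality thus gives $\mathbb{P}\{R<r\,|\,x,y,u\}\le2^{r}/\gamma$, and
\[
\mathbb{E}[R\,|\,x,y,u]\ge\sum_{r=1}^{k}\Bigl(1-\frac{2^{r}}{\gamma}\Bigr)\ge k-2\ge\log\gamma-3,
\]
where the sum is empty if $k\le0$. Averaging over $(x,y,u)$ yields
\[
\mathbb{E}[R]\ge\mu:=I-\log\frac{1}{\epsilon}-3.
\]

The lemma asserts that $H_{\infty}(M|V)\ge\mu-\log(I+1)-2$. This is trivial if $\mu<1$. If $\mu\ge1$, it follows from~\eqref{eq:minent}, because $t-\log(t+1)$ is increasing for $t\ge1$ and $\mu\le I$.
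\end{IEEEproof}

\medskip
The last lemma is the upper bound.

\begin{lem}
\label{lem:conv}Every scheme that satisfies~\eqref{eq:tv} with $0<\epsilon<1$ has $(1-\epsilon)\mathbb{E}[L]\le I+2$.
\end{lem}

\begin{IEEEproof}
Include the private randomness in $X$ and $Y$, which does not change $I$, and pad the discussion with blank messages after time $N$. As observed in~\cite{ac}, a message cannot increase the conditional mutual information. If Alice sends $W_{i}$, then
\[
I(X;Y|W^{i-1})=I(X,W_{i};Y|W^{i-1})\ge I(X;Y|W^{i}),
\]
and similarly if Bob does. By induction and data processing, for every $n$,
\[
I\ge I(X;Y|W^{n})\ge\sum_{w}p_{W}(w)\,I(A;B|W=w),
\]
where the sum is over the complete transcripts with fewer than $n$ messages. Letting $n\to\infty$ gives $I\ge I(A;B|W)$.

Now condition on $W=w$, and write $l=l(w)$ and $d=d(w)$. We claim that $I(A;B)\ge(1-d)l-2$, which is trivial if $d=1$. For $d<1$, generate a bit $Q$ from $(A,B)$ so that $Q=0$ whenever $A\neq B$, and
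\[
\mathbb{P}\{Q=1,\,A=B=a\}=\min\{p_{A,B}(a,a),\,2^{-l}\}\qquad\text{for }a\in[1:2^{l}].
\]
Then $\mathbb{P}\{Q=1\}=1-d$. Given $Q=1$, the keys are equal and take each value with probability at most $2^{-l}/(1-d)$. Hence
\[
I(A;B)\ge I(A;B|Q)-1\ge(1-d)H(A|Q=1)-1\ge(1-d)\bigl(l+\log(1-d)\bigr)-1,
\]
and the claim follows from $t\log t\ge-1$. Averaging over $w$ and using~\eqref{eq:tv2}, we obtain
\[
I+2\ge\mathbb{E}[(1-d(W))L]\ge(1-\epsilon)\mathbb{E}[L].
\]
\end{IEEEproof}

\medskip
It remains to pass from finite alphabets to arbitrary ones.

\begin{IEEEproof}
[Proof of Theorem~\ref{thm:main}] The upper bound is Lemma~\ref{lem:conv}. For the lower bound, let $f(t):=t-\log(t+1)-\log(1/\epsilon)-7$. For any measurable maps $g_{1},g_{2}$ with finite ranges, a scheme for $(g_{1}(X),g_{2}(Y))$ is also a scheme for $(X,Y)$. Lemmas~\ref{lem:key} and~\ref{lem:rec} therefore give
\[
L_{\epsilon}^{*}(X;Y)\ge f\bigl(I(g_{1}(X);g_{2}(Y))\bigr).
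\]
Whether finite or infinite, $I(X;Y)$ is the supremum of $I(g_{1}(X);g_{2}(Y))$ over all such maps~\cite{gray}. Since $f$ is continuous and $f(t)\to\infty$ as $t\to\infty$, we conclude that $L_{\epsilon}^{*}(X;Y)\ge f(I)$ if $I<\infty$, and that $L_{\epsilon}^{*}(X;Y)=\infty$ if $I=\infty$.
\end{IEEEproof}

\end{document}
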